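\documentclass[10pt]{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\p{\mathfrak p}
\newcommand\Fp{\FF_{\p}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\LT{L_\infty\langle\tau\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}

\title{An elementary proof of the class formula\\
for effective Anderson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}

\begin{abstract}
Caruso, Gazda and Lucas showed that the units of an effective Anderson
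$A$-motive form a projective $A[\tau]$-lattice whose determinant is given
by the $L$-series. We give a short proof of their theorem, in the same
generality. The structure of the module of units comes from an expansion
in base $t$ and from Euclid's algorithm, without Tor functors or the
Quillen--Suslin theorem. No preliminary study of the Euler factors is
needed: we show directly that the partial Euler products tend to the
regulator.
\medskip

\noindent
\textsc{MSC~2020.} Primary 11G09; Secondary 11M38, 13C10.
\end{abstract}

\tableofcontents

\bigskip

Taelman~\cite{taelman-units,taelman} attached to a Drinfeld
$\FF[t]$-module a module of units and a finite class module, and proved
that together they compute a special $L$-value. Fang~\cite{fang} and
Demeslay~\cite{demeslay} carried this over to higher dimension.
For general coefficient rings, Mornev~\cite{mornev} treated Drinfeld
modules with everywhere good reduction, and Anglès, Ngo Dac and Tavares
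Ribeiro~\cite{ANT} treated all admissible Anderson modules by means of
the units with a variable introduced in~\cite{AT}.
Recently, Caruso, Gazda and Lucas~\cite{CGL} obtained a formula which is
valid for every effective Anderson motive and is integral in the variable.

The purpose of this note is to give a simpler proof of this last result.
Let $K$ be the function field of a smooth projective curve over a field
$\FF$ with $q$ elements. Fix a place $\infty$ of $K$, with completion
$K_\infty$, and let $A \subset K$ be the ring of functions having no other
pole. Let $R$ be the integral closure of $A$ in a finite extension $L$
of $K$, and put $L_\infty = L \otimes_K K_\infty$.
An effective Anderson $A$-motive $M$ over $R$ has an $L$-series
$L(M;\tau)$, which is an Euler product, and a module of units $U_M$.
Their definitions are recalled in Sections~\ref{sec:motives}
and~\ref{sec:units}.

\begin{thm*}[Caruso--Gazda--Lucas]
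For every effective Anderson $A$-motive $M$ over $R$, the module $U_M$
is a projective $A[\tau]$-lattice of full rank in $\Lie_M(\LT)$, and
\[
\mathrm{det}_{A[\tau]}(U_M) =
L(M;\tau) \cdot \mathrm{det}_{A[\tau]}\big(\Lie_M(R[\tau])\big)
\]
as $A[\tau]$-submodules of
$\mathrm{det}_{K_\infty\langle\tau\rangle}\big(\Lie_M(\LT)\big)$.
\end{thm*}

We keep the general plan of~\cite{CGL}, which builds on~\cite{ANT}:
one attaches a lattice of units and a regulator $\lambda^{(J)}$ to each
nonzero ideal $J$ of $R$, and then lets $J$ shrink.
The proof is simplified in three ways.

First, the commutative algebra in dimension two disappears.
In~\cite{CGL}, the module of units is shown to be flat by a computation
of Tor groups, which uses the global dimension of $A[\tau]$ and the
flatness of the Tate algebra over this ring; the Quillen--Suslin theorem
is then invoked to define the regulator. Both steps are replaced by one
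application of Euclid's algorithm (Lemma~\ref{lem:euclid}).
The device of lifting elementary operations modulo a prime is
Seshadri's~\cite{seshadri} (see also~\cite{bass}), who used it for modules
known to be projective. We observe that it applies to the units directly,
so that it proves projectivity and supplies the bases we need at the same
time.

Second, finite generation and fullness of the rank, which have separate
proofs in~\cite{CGL}, are both read off from an expansion in base $t$
whose digits are units (Lemma~\ref{lem:digits}).

Third, we use nothing about the Euler factors but their definition.
The argument of~\cite{CGL} ends by showing that
$\lambda^{(R)}/L(M;\tau)$ is a unit of the Tate algebra with coefficients
in $A$, hence a constant. (Its authors credit Maurischat with a
simplification of this final step.) For this one must know in advance
that the factor at $\p$ is a polynomial in $\tau^{\deg \p}$, and that the
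Euler product converges in the Tate algebra. We apply the same rigidity
principle to the first coefficients of $\lambda^{(J)}$ itself
(Lemma~\ref{lem:congruence}). That $L(M;\tau)$ exists and is a unit of
the Tate algebra then becomes part of the conclusion.

The other ingredients are not new. The compactness argument in
Proposition~\ref{prop:basic} goes back to Taelman~\cite{taelman-units},
and its version with a variable to~\cite{AT}, \cite{ANT}
and~\cite[\S 2.1]{CGL}. Lemma~\ref{lem:euler} and the clearing of
denominators in Lemma~\ref{lem:congruence} are adapted
from~\cite[\S 3.1]{CGL}. All of these are proved below. Apart from
textbook facts, the only result we quote is the existence and convergence
of Anderson's exponential, which is already needed to state the theorem.

The proof is complete at the end of Section~\ref{sec:classformula}.
Section~\ref{sec:convergence} is a complement: it checks that the Euler
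product, which we take $\tau$-adically, also converges for the Gauss norm.

\section{Anderson motives in coordinates}
\label{sec:motives}

The algebra $L_\infty$ is a finite product of local fields. We equip it
with the maximum $\vert\cdot\vert$ of their absolute values, normalized
to extend that of $K_\infty$, and we use the maximum norm on vectors and
matrices. The letter $J$ always stands for a nonzero ideal of $R$, and
$\p$ for a maximal ideal, with residue field $\Fp$.
Every $J$ is discrete and cocompact in $L_\infty$, and
$\vert x\vert \geq 1$ for all nonzero $x \in R$.

Polynomials and series in $\tau$ over $R$, $\Fp$, $L$ or $L_\infty$ are
skew, with $\tau x = x^q\tau$. Over the coefficient rings $A$, $K$,
$K_\infty$, and over localizations and residue fields of $A$, they are
commutative. We write $\LT$ and $\TT = K_\infty\langle\tau\rangle$ for the
spaces of series $x = \sum_i x_i\tau^i$ whose coefficients tend to $0$.
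They are complete for the Gauss norm
$\Vert x\Vert = \max_i \vert x_i\vert$.
The constant term of $x$ is denoted by $x(0)$.

\begin{deftn}[Anderson motives]
An \emph{effective Anderson $A$-motive over $R$} is a left
$A \otimes_\FF R[\tau]$-module $M$, finitely generated and projective over
$R[\tau]$, such that the two actions of any $a \in A$ on
$\Lie(M) = M/R[\tau]\tau M$, through $A$ and through $R$, differ by a
nilpotent endomorphism.
\end{deftn}

We fix such a motive for the rest of the note.

\subsection{Points and Lie algebra}

For a left $R[\tau]$-module $X$, put $E_M(X) = \Hom_{R[\tau]}(M,X)$, with
$A$ acting through $M$. This functor is exact because $M$ is projective.
For an $R$-module $X$, put $\Lie_M(X) = \Hom_R(\Lie(M),X)$; this is
$E_M(X)$ for the zero action of $\tau$ on $X$. We abbreviate
\[
V = \Lie_M(\LT), \qquad W = E_M(\LT), \qquad
N^{(J)} = E_M(J[\tau]) \subset W.
\]
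These are $A[\tau]$-modules, as is $E_M(\Fp[\tau])$: the variable acts by
the shift $x \mapsto x\tau$, even when we write scalars on the left.
By exactness, the constant term maps $N^{(J)}$ onto $\Lie_M(J)$.

Since we are in positive characteristic, every $a \in A$ has a power
$a^{q^i}$ whose two actions on $\Lie(M)$ agree. We fix $t \in A$, with
$\vert t\vert > 1$, whose two actions agree. Tensoring with
$\FF(\!(1/t)\!)$ over $\FF[t]$ turns $A$ into $K_\infty$ and $J$ into
$L_\infty$. As $\Lie(M)$ is finitely generated and projective over $R$,
we get
\begin{equation}
\label{eq:lie}
K_\infty \otimes_A \Lie_M(J) = \Lie_M(L_\infty),
\end{equation}
where $K_\infty$ acts on the right-hand side by the continuous extension
of the action of $A$. Let $n$ be the $K_\infty$-dimension of this space.
Each of its bases is a $\TT$-basis of
$V = \Lie_M(L_\infty)\langle\tau\rangle$.
We write $\det$ for $\bigwedge^n$.

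\subsection{Coordinates}

Left ideals of $L[\tau]$ are principal, so the projective
$L[\tau]$-module $L[\tau] \otimes_{R[\tau]} M = L \otimes_R M$ is free.
Clearing denominators, we find a basis $m_1,\ldots,m_d$ of it inside $M$.
We extend this basis to a family $m_1,\ldots,m_r$ generating $M$ over
$R[\tau]$, and write $m_i = \sum_{j \leq d} P_{ij}m_j$ with
$P \in \Mat_{r\times d}(L[\tau])$. The first $d$ rows of $P$ form the
identity matrix.

Evaluation at $m_1,\ldots,m_d$ identifies both $V$ and $W$ with $\LT^d$
as $\FF[\tau]$-modules. An element $a \in A$ acts on $W$ as left
multiplication by a matrix $\phi_a \in \Mat_d(L[\tau])$, and on $V$ as
$\phi_a(0)$. In particular $t$ acts on $V$ as the scalar $t$.
Testing integrality on the generators $m_i$, we find
\begin{equation}
\label{eq:integral}
\begin{aligned}
N^{(J)} &= \{y \in \LT^d \mid P y \in J[\tau]^r\} \subset J[\tau]^d, \\
\Lie_M(J) &= \{x \in L_\infty^d \mid P(0)\,x \in J^r\} \subset J^d.
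\end{aligned}
\end{equation}

By a \emph{ball} we mean a closed ball of positive radius centered at $0$
in $\LT^d$. Balls are $\FF[\tau]$-modules. A quotient of two nested balls
is finitely generated over $\FF[\tau]$, since it consists of the
polynomials with coefficients in a finite $\FF$-vector space.

\subsection{The exponential}

There is a unique series
$\exp_M = \sum_i e_i\tau^i \in \Mat_d(L)[\![\tau]\!]$ with $e_0 = 1$ and
$\phi_a\exp_M = \exp_M\phi_a(0)$ for all $a \in A$, and it satisfies
$\vert e_i\vert\rho^{q^i} \to 0$ for all $\rho > 0$;
see~\cite[\S 2.1]{anderson} or~\cite[\S 5.9]{goss}.
(These references deal with $a \in \FF[t]$. For any other $a$, the series
$\exp_M^{-1}\phi_a\exp_M$ commutes with the scalar $t$, so it equals its
constant term.)

As $\Vert e_i\tau^i x\Vert \leq \vert e_i\vert\,\Vert x\Vert^{q^i}$,
left multiplication by this series defines an $A[\tau]$-linear map
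\[
\exp_M : V \longrightarrow W,
\]
which preserves constant terms. The same estimate gives a ball $B$, of
radius less than $1$, on which
$\Vert\exp_M(x) - x\Vert \leq \frac12\Vert x\Vert$.
Summing a geometric series, we see that $\exp_M$ maps $B$ bijectively onto
itself. We fix such a ball $B$.

\subsection{The $L$-series}

\begin{deftn}[Euler factors and $L$-series]
The \emph{Euler factor} $z_\p \in K[\tau]$ is the generator with constant
term $1$ of the Fitting ideal of the $K[\tau]$-module
$K \otimes_A E_M(\Fp[\tau])$. We set
\[
L^{(J)}(M;\tau) = \prod_{\p \nmid J} z_\p^{-1} \in K[\![\tau]\!],
\qquad L(M;\tau) = L^{(R)}(M;\tau).
\]
\end{deftn}

The existence of such a generator and the convergence of the product will
come out of Section~\ref{sec:classformula}; they are not used before then.

\section{The lattice of units and its regulator}
\label{sec:units}

\begin{deftn}[Units and class module]
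The \emph{module of $J$-units} and the \emph{class module} are the
$A[\tau]$-modules
\[
U^{(J)} = \{x \in V \mid \exp_M(x) \in N^{(J)}\}, \qquad
H^{(J)} = W/\big(N^{(J)} + \exp_M(V)\big).
\]
The module $U_M$ of the introduction is $U^{(R)}$.
\end{deftn}

In this section $J$ is fixed, and we write $U$, $N$, $H$ for $U^{(J)}$,
$N^{(J)}$, $H^{(J)}$.

\subsection{Cocompactness and constant terms}

\begin{prop}
\label{prop:basic}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $U \cap B = 0$, and $V = U + B'$ for some ball
$B' \supset B$.
\item The quotient $V/U$ is torsion-free over $\FF[\tau]$.
\item The module $H$ is finite, and the constant term induces an
isomorphism $U/U\tau \simeq \Lie_M(J)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Nonzero elements of $N$ have norm at least $1$, so $N \cap B = 0$ and
therefore $U \cap B = 0$. If $b \in R$ is a common denominator of the
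coefficients of $P$, then $N$ contains $(bJ)[\tau]^d$
by~\eqref{eq:integral}. Since $bJ$ is cocompact in $L_\infty$, it follows
that $W$ is the sum of $N$ and a ball. Hence $W/(N+B)$ is finitely
generated over $\FF[\tau]$. So are the other two terms of the sequence
\[
0 \longrightarrow V/(U+B) \xrightarrow{\ \exp_M\ } W/(N+B)
\longrightarrow H \longrightarrow 0,
\]
which is exact because $\exp_M(B) = B$. Take for $B'$ a ball containing
$B$ and lifts of finitely many generators of $V/(U+B)$.

(ii) We have $\LT \cap J[\![\tau]\!] = J[\tau]$ as $J$ is discrete.
By~\eqref{eq:integral}, the map $x \mapsto P\exp_M(x)$ thus embeds $V/U$
into $(L_\infty/J)[\![\tau]\!]^r$. This module is torsion-free, as one
sees on terms of lowest degree.

(iii) For $y \in W$ we have $y - \exp_M(y(0)) \in W\tau$, so $H = H\tau$.
The finitely generated $\FF[\tau]$-module $H$ then has no free summand.
It is therefore finite, and $\tau$ is injective on it.

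The constant term maps $U$ into $\Lie_M(J)$, and its kernel
$U \cap V\tau$ equals $U\tau$ by~(ii). Let $x \in \Lie_M(J)$. Choose
$y \in N$ with $y(0) = x$ and write $y - \exp_M(x) = w\tau$ with
$w \in W$. The class of $w$ in $H$ is killed by $\tau$, so
$w = y' + \exp_M(x')$ with $y' \in N$ and $x' \in V$. Then
$\exp_M(x + x'\tau) = y - y'\tau$ lies in $N$, and $x + x'\tau$ is an
element of $U$ with constant term $x$.
\end{proof}

\subsection{Structure of the module of units}

We write $KU \simeq K \otimes_A U$ for the $K$-span of $U$ in $V$.

\begin{thm}
\label{thm:lattice}
The module $U$ is finitely generated and projective over $A[\tau]$, and
the natural map $\TT \otimes_{A[\tau]} U \to V$ is bijective.
There is an element $\lambda^{(J)} \in \TT^\times$ with constant term $1$,
the \emph{regulator}, such that
\begin{equation}
\label{eq:regulator}
u_1 \wedge \cdots \wedge u_n =
\lambda^{(J)} \cdot u_1(0) \wedge \cdots \wedge u_n(0)
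\end{equation}
for every $K[\tau]$-basis $u_1,\ldots,u_n$ of $KU$. Moreover,
\begin{equation}
\label{eq:lines}
\mathrm{det}_{A[\tau]}(U) =
\lambda^{(J)} \cdot \mathrm{det}_{A[\tau]}\big(\Lie_M(J[\tau])\big).
\end{equation}
\end{thm}

The proof rests on two lemmas.

\begin{lem}
\label{lem:digits}
The module $U$ is finitely generated over $A[\tau]$, and it spans $V$
over $\TT$.
\end{lem}

\begin{proof}
Consider the set of ``digits'' $D = U \cap tB'$.
By Proposition~\ref{prop:basic}(i), it embeds into $tB'/B$, so it has
finitely many generators $g_j$ over $\FF[\tau]$, and it satisfies
$tB' = D + B'$. Applying this equality repeatedly, we expand any
$x \in t^{k+1}B'$ (with $k \geq 0$) as a convergent series
\[
x = \sum_{i=-\infty}^{k} t^i\delta_i, \qquad \delta_i \in D.
\]
Write $\delta_i = \sum_j c_{ij}g_j$ with $c_{ij} \in \FF[\tau]$.
Each series $\sum_i c_{ij}t^i$ converges in $\TT$, so the $g_j$ span $V$
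over~$\TT$. If $x \in U$, then $x - \sum_{i=1}^k t^i\delta_i$ lies in
$U \cap tB' = D$, so the $g_j$ span $U$ over $A[\tau]$.
\end{proof}

In particular $KU$ is finitely generated and torsion-free over $K[\tau]$,
hence free. By Proposition~\ref{prop:basic}(iii) and~\eqref{eq:lie}, the
constant terms of a basis of $KU$ form a $K_\infty$-basis of
$\Lie_M(L_\infty)$; thus $KU$ has rank $n$.
For a maximal ideal $v$ of $A$, a subscript $v$ will denote localization
(not completion) at $v$, so that $U \subset U_v \subset KU$.

\begin{lem}
\label{lem:euclid}
For every maximal ideal $v$ of $A$, the $A_v[\tau]$-module $U_v$ is free.
\end{lem}

\begin{proof}
Among the $K[\tau]$-bases of $KU$ contained in the noetherian module
$U_v$, choose one, say $u_1,\ldots,u_n$, whose $A_v[\tau]$-span $U'$ is
maximal. Suppose that $U' \neq U_v$, and let $\pi$ be a uniformizer of
$A_v$. As $U_v/U'$ is killed by a power of $\pi$, there is
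$u \in U_v \setminus U'$ such that
\[
\pi u = c_1u_1 + \cdots + c_nu_n, \qquad c_i \in A_v[\tau].
\]
The reductions $\bar c_i \in (A/v)[\tau]$ are not all zero.
For $i \neq j$ and $h \in A_v[\tau]$, replacing $u_j$ by $u_j + hu_i$
preserves $U'$ and replaces $c_i$ by $c_i - hc_j$. By Euclid's algorithm
in $(A/v)[\tau]$, we may therefore assume that $\bar c_1 \neq 0$ and
$\bar c_2 = \cdots = \bar c_n = 0$. Then $c_1u_1 \in \pi U_v$.
Now $\bar c_1$ divides a nonzero $f \in \FF[\tau]$, namely its norm, so
$fu_1 \in \pi U_v$ too. But $V/U_v = (V/U)_v$ has no $\FF[\tau]$-torsion
by Proposition~\ref{prop:basic}(ii). Hence $\pi^{-1}u_1 \in U_v$, and the
basis $\pi^{-1}u_1, u_2, \ldots, u_n$ contradicts the maximality of $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By the two lemmas, $U$ is finitely generated and locally free over the
noetherian ring $A[\tau]$, so it is projective.
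A $K[\tau]$-basis $u_1,\ldots,u_n$ of $KU$ spans $V \simeq \TT^n$ by
Lemma~\ref{lem:digits}, so it is a $\TT$-basis of $V$. This means that
$\TT \otimes_{A[\tau]} U = \TT \otimes_{K[\tau]} KU$ maps bijectively
onto $V$.

The $u_i(0)$ are a $\TT$-basis of $V$ as well, so~\eqref{eq:regulator}
defines a unit $\lambda^{(J)}$ with constant term $1$. It does not depend
on the basis, since a change of basis multiplies both wedge products by
the same element of $K[\tau]^\times = K^\times$.
In particular we may take for $(u_i)$ an $A_v[\tau]$-basis of $U_v$.
Then $(u_i(0))$ is an $A_v$-basis of $\Lie_M(J)_v$ by
Proposition~\ref{prop:basic}(iii), and~\eqref{eq:regulator} says that the
two sides of~\eqref{eq:lines} have the same localization at $v$.
As $v$ is arbitrary, they are equal.
\end{proof}

\section{The class formula}
\label{sec:classformula}

It remains to identify the regulator. For $J = R$, the next statement and
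Theorem~\ref{thm:lattice} together form the theorem of the introduction.

\begin{thm}
\label{thm:classformula}
For every $J$, the product defining $L^{(J)}(M;\tau)$ converges
$\tau$-adically to $\lambda^{(J)}$. Consequently $L^{(J)}(M;\tau)$ is a
unit of $\TT$, and in $\mathrm{det}_\TT(V)$ we have
\[
\mathrm{det}_{A[\tau]}\big(U^{(J)}\big) =
L^{(J)}(M;\tau) \cdot \mathrm{det}_{A[\tau]}\big(\Lie_M(J[\tau])\big).
\]
\end{thm}

We first determine how the regulator changes when $J$ shrinks, and then
show that it tends to~$1$.

\begin{lem}
\label{lem:euler}
The quotient $\lambda^{(J\p)}/\lambda^{(J)}$ equals $z_\p$ if
$\p \nmid J$, and $1$ if $\p \mid J$.
\end{lem}

\begin{proof}
Put $X = N^{(J)}/N^{(J\p)} = E_M\big((J/J\p)[\tau]\big)$.
By definition of units and class modules, the sequence
\[
0 \longrightarrow U^{(J)}/U^{(J\p)} \xrightarrow{\ \exp_M\ } X
\longrightarrow H^{(J\p)}
\]
is exact. Its last term is finite, so
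$KU^{(J)}/KU^{(J\p)} \simeq K \otimes_A X$. The Fitting ideal of
$K \otimes_A X$ is thus generated by the determinant $\Delta \in K[\tau]$
of a basis of $KU^{(J\p)}$ in a basis of $KU^{(J)}$.
By~\eqref{eq:regulator}, we have
$\Delta(0)\,\lambda^{(J\p)} = \Delta\,\lambda^{(J)}$.
So $\lambda^{(J\p)}/\lambda^{(J)}$ is a generator of this ideal, and its
constant term is $1$.

If $\p \nmid J$, the inclusion $J \subset R$ identifies $J/J\p$ with
$\Fp$, and this generator is $z_\p$.
If $\p \mid J$, then $J^q \subset J\p$, so left multiplication by $\tau$
vanishes on $(J/J\p)[\tau]$ and $X = \Lie_M\big((J/J\p)[\tau]\big)$.
This module is killed by a power of any nonzero element of $A \cap \p$,
whence $K \otimes_A X = 0$.
\end{proof}

\begin{lem}
\label{lem:congruence}
For every $k \geq 1$, there is a nonzero ideal $J_k$ of $R$ such that
$\lambda^{(J)} \equiv 1 \pmod{\tau^k}$ whenever $J \subset J_k$.
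\end{lem}

\begin{proof}
Write $P\exp_M = \sum_i G_i\tau^i$ with $G_i \in \Mat_{r\times d}(L)$, and
let $J_k$ be generated by a common denominator of $G_0,\ldots,G_{k-1}$.
Let $J \subset J_k$ and $u = \sum_j x_j\tau^j \in U^{(J)}$.
We claim that $x_j \in \Lie_M(J)$ for $j < k$.
Indeed, \eqref{eq:integral} gives
\[
P(0)\,x_j + G_1x_{j-1}^{q} + \cdots + G_jx_0^{q^j} \in J^r,
\]
powers being taken entrywise. If $x_0,\ldots,x_{j-1}$ lie in
$\Lie_M(J) \subset J^d$, the entries of these powers lie in
$J^2 \subset J_kJ$. Hence $P(0)\,x_j \in J^r$, and the claim follows by
induction.

Apply the claim to an $A_v[\tau]$-basis $(u_i)$ of $U^{(J)}_v$, chosen
inside $U^{(J)}$. Since $(u_i(0))$ is an $A_v$-basis of $\Lie_M(J)_v$, the
matrix of $(u_i)$ in the basis $(u_i(0))$ has entries in
$A_v[\tau] + \tau^k\TT$. Its determinant $\lambda^{(J)}$ lies in the same
ring. This holds for all $v$, so the coefficients of $\lambda^{(J)}$ in
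degree less than $k$ belong to $A$.

On the other hand, $\lambda^{(J)}$ is a unit of $\TT$ with constant term
$1$, so its other coefficients have absolute value less than $1$.
(The Gauss norm being multiplicative, $\lambda^{(J)}$ and its inverse have
norm $1$; their reductions are mutually inverse polynomials over the
residue field of $K_\infty$, hence constants.)
The only element of $A$ of absolute value less than $1$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classformula}]
Fix $k \geq 1$. Let $S$ be any finite set of primes not dividing $J$ which
contains all the prime factors of $J_k$ not dividing $J$, and put
$J' = JJ_k\prod_{\p \in S}\p$. Lemmas~\ref{lem:euler}
and~\ref{lem:congruence} give
\[
\lambda^{(J)}\prod_{\p \in S} z_\p = \lambda^{(J')} \equiv 1
\pmod{\tau^k}.
\]
So the partial products $\prod_{\p \in S} z_\p^{-1}$ converge
$\tau$-adically to $\lambda^{(J)}$. The last assertion is
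then~\eqref{eq:lines}.
\end{proof}

\section{Convergence for the Gauss norm}
\label{sec:convergence}

In~\cite{CGL} the $L$-series is also viewed as a convergent product in
$\TT$. For completeness we recover this fact. The bound on the roots below
is that of~\cite[\S 1.4]{CGL}; working with the generators $m_i$ makes
its uniformity in $\p$ automatic.

\begin{prop}
The product $\prod_{\p \nmid J} z_\p^{-1}$ converges to $L^{(J)}(M;\tau)$
in $\TT$.
\end{prop}

\begin{proof}
Write $(t \otimes 1)m_i = \sum_j \Phi_{ij}m_j$, where
$\Phi \in \Mat_r(R[\tau])$ has degree at most $s$, with $s \geq 1$.
Evaluation at $m_1,\ldots,m_r$ embeds $E_M(\Fp[\tau])$ into the free
$\FF[\tau]$-module $\Fp[\tau]^r$, and $t$ acts by restriction of left
multiplication by $\Phi$. In an $\FF$-basis of $\Fp^r$, this endomorphism
has a matrix over $\FF[\tau]$ of degree at most $s$.
By Cayley--Hamilton, $E_M(\Fp[\tau])$ is killed by an element
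\[
g = t^\ell + c_1t^{\ell-1} + \cdots + c_\ell \in A[\tau],
\qquad c_i \in \FF[\tau], \quad \deg c_i \leq si.
\]
Any root $\zeta \in \overline K_\infty$ of $z_\p$ is a root of $g$, so the
ultrametric inequality forces
$\vert\zeta\vert \geq \vert t\vert^{1/s}$. The coefficient of $\tau^i$ in
$z_\p = \prod_\zeta(1 - \tau/\zeta)$ thus has absolute value at most
$\vert t\vert^{-i/s}$. For $\p \nmid J_k$ we also have
$z_\p = \lambda^{(J_k\p)}/\lambda^{(J_k)} \equiv 1 \pmod{\tau^k}$, and
therefore $\Vert z_\p - 1\Vert \leq \vert t\vert^{-k/s}$.
Hence the product converges in $\TT$. Its limit is the $\tau$-adic one,
since both notions of convergence imply that of each coefficient.
\end{proof}

\end{document}
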